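\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tent}{t_{\mathrm{ent}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title{The linear-time mixing problem for Glauber dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Glauber dynamics on \(n\) sites repeatedly picks a uniformly random site and
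updates its spin by a reversible rule. Hayes and Sinclair proved that order
\(n\log n\) steps are needed to mix when the interaction graph has bounded
degree, and showed by example that \(O(n)\) steps can be enough when it does
not. Which systems can mix in linear time?

We show that this can happen only if the state space has bounded Hamming
diameter. If the diameter is \(D\), then the total variation mixing time satisfies
\[
\tmix=\Omega\bigl(n\sqrt{\log^* D}\bigr),
\]
with no assumption on the graph, the number of spins, or the stationary
distribution. In particular, no spin system without hard constraints mixes in
\(O(n)\) steps.

When convergence is measured in relative entropy, we obtain the sharp bound:
the smallest possible mixing time is \(\left(\frac14+o(1)\right)n\log D\).
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns how quickly a reversible Markov chain can mix if it changes
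one randomly chosen coordinate at a time. After \(O(n)\) steps, a constant
fraction of the \(n\) coordinates have never been chosen, so one expects the
chain to remember where it started. This reasoning is incomplete, because an
observer of the final state is not told which coordinates were missed, and the
updated coordinates might compensate for them.

Here is the precise setting. Let \(V\) be a set of \(n\) sites, let \(Q\) be a
finite set of spins, and let \(\pi\) be a strictly positive probability
distribution on a set \(\Omega\subseteq Q^V\) with \(|\Omega|\ge2\). A
\emph{Glauber dynamics} is an irreducible, aperiodic transition matrix
\[
P=\frac1n\sum_{v\in V}P_v
\]
on \(\Omega\) which is reversible with respect to \(\pi\), where each \(P_v\)
is a transition matrix that can change only the spin at \(v\). The rule \(P_v\)
may depend on the entire configuration. The heat-bath and Metropolis chains are
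the standard examples. The system has \emph{hard constraints} if
\(\Omega\ne Q^V\). We set
\[
\tmix:=\min\Bigl\{k:\max_{x\in\Omega}\|P^k(x,\cdot)-\pi\|_{\mathrm{TV}}\le\tfrac14\Bigr\},
\qquad
D:=\max_{x,x'\in\Omega}|\{v:x(v)\ne x'(v)\}|.
\]

Two simple observations frame the problem. If two starting states differ at a
site \(v\), then the spin at \(v\) shows that their laws after \(k\) steps are
at distance at least \(1-2k/n\). Hence
\begin{equation}\label{eq:trivial}
\tmix\ge n/4.
\end{equation}
In general, this order cannot be improved. The heat-bath chain for a uniform
independent set of the complete graph moves from any state to the empty set with
probability at least \(1/(2n)\), and so has \(\tmix\le3n\).

This example is degenerate, since any two states differ at no more than two
sites. The linear-time mixing problem asks whether there are nondegenerate
examples, and in particular whether there are examples without hard
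constraints. Hayes and Sinclair \cite{HS} ruled out linear-time mixing for local
dynamics on graphs of bounded degree, and Ding and Peres \cite{DP} ruled it out
for the ferromagnetic Ising model on any graph. To our knowledge, nothing of
larger order than \eqref{eq:trivial} was known for general systems without hard
constraints, or even for the heat-bath dynamics of an Ising model with couplings
of arbitrary sign. We resolve the problem for every Glauber dynamics.

\begin{theorem}\label{thm:main}
There is an absolute constant \(c_0>0\) such that every Glauber dynamics
satisfies
\[
\tmix\ge c_0\,n\sqrt{\log^* D}.
\]
Consequently, a sequence of Glauber dynamics can have \(\tmix=O(n)\) only if
\(D=O(1)\).
\end{theorem}

Here \(\log^*D\) is the number of times the logarithm must be applied to \(D\)
to reach a number at most \(1\). We have \(D=n\) whenever there are no hard
constraints, which covers all Ising and Potts models with arbitrary couplings
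and fields. We also have \(D=n\) for proper colorings with any number of colors,
as one sees by cyclically permuting the colors. For the hard-core model, \(D\)
is at least the independence number of the graph.

\begin{remark}
Theorem~\ref{thm:main} separates linear from superlinear mixing, but it does
not determine the best universal growth rate of \(\tmix/n\), and we do not
expect \(\sqrt{\log^*D}\) to be that rate. In particular, we do not prove the
total variation bounds of order \(n\log n\) proposed in \cite{DP} for the Potts
model and for colorings.
\end{remark}

\subsection{The relative entropy variant}
Many proofs of \(O(n\log n)\) mixing, such as that of Chen, Liu and Vigoda
\cite{CLV}, establish convergence in the relative entropy
\(H(\mu\mid\pi)=\sum_x\mu(x)\log(\mu(x)/\pi(x))\). Define
\[
\tent:=\min\Bigl\{k:\max_{x\in\Omega}H(P^k(x,\cdot)\mid\pi)\le\tfrac18\Bigr\}.
\]
Pinsker's inequality gives \(\tmix\le\tent\). For this stronger notion of
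mixing, a much shorter argument gives both the optimal order and the optimal
constant.

\begin{theorem}\label{thm:entropy}
Fix \(\eps\in(0,1/4)\), and let \(n\ge D\ge D_0(\eps)\). Every Glauber dynamics
with \(n\) sites and diameter \(D\) satisfies
\[
\tent\ge\left(\frac14-\eps\right)n\log D,
\]
and some Glauber dynamics with \(n\) sites and diameter \(D\) satisfies
\[
\tent\le\left(\frac14+\eps\right)n\log D.
\]
\end{theorem}

The upper bound comes from the classical walk on the hypercube which flips the
chosen bit with probability close to one. Thus, in relative entropy, no choice
of interactions can beat independent spins to first order.

\subsection{Related work}
The lazy walk on the hypercube mixes in \((\frac12+o(1))n\log n\) steps, and its
almost non-lazy version in \((\frac14+o(1))n\log n\) steps; see Aldous
\cite{Aldous}. Dyer, Goldberg and Jerrum \cite{DGJ} proved a lower bound of
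order \(n\log n\) for colorings of a path. The first general result is due to
Hayes and Sinclair \cite{HS}. For local dynamics without frozen sites on a graph
of maximum degree \(\Delta\), they obtained a lower bound of order
\(n\log n/(\Delta\log^2\Delta)\). Their proof controls the speed at which
information crosses the graph, and the bound is no longer superlinear once
\(\Delta\) is of order \(\log n\). They also constructed dynamics with mixing
time \(O(n\log n/\log\Delta)\), which is \(O(n)\) when \(\Delta\) is polynomial
in \(n\).

Ding and Peres \cite{DP} removed the dependence on \(\Delta\) for the heat-bath
dynamics of the ferromagnetic Ising model. They proved a lower bound of
\((\frac14-o(1))n\log n\), and improved the constant to \(\frac12\) in an
appendix to the arXiv version. Both of their proofs rely on monotonicity. We
borrow from \cite{DP} the observation that a hypothetical upper bound on the
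mixing time controls stationary variances through the spectral gap. The
convexity argument in Lemma~\ref{lem:entropy-W} is a version of
\cite[Lemma~3.5]{HS}.

The proof of Theorem~\ref{thm:main} uses two further ideas from elsewhere.
Conditioning on a Gaussian observation of a random vector underlies Eldan's
stochastic localization \cite{Eldan}, as interpreted by El Alaoui and Montanari
\cite{EM}. Changing the fluxes of a Markov process while fixing its marginals,
at a cost bounded by entropy production, is a device familiar from thermodynamic
uncertainty relations \cite{GHPE,DS}. We combine these ideas with analytic
continuation in the parameter which changes the fluxes.

\subsection{Overview of the proof}
We work in continuous time, with each site chosen at rate one, and encode a
configuration \(x\) by a centered and normalized vector \(\phi(x)\) of spin
indicators. If the chain mixes by time \(r=O(1)\), then the overlap
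\(\ip{\phi(X_0)}{\phi(X_r)}\) of the stationary chain is polynomially small in
\(D\) with probability at least \(2/3\). Reversibility implies that its
expectation is at least \(e^{-2r}\). These two facts are compatible, since the
expectation could come from an event of small probability. Relative entropy is
sensitive to such an event, and this leads to Theorem~\ref{thm:entropy}. Total
variation is not, and we have neither locality nor monotonicity with which to
prove that the overlap is concentrated.

Instead, we move the orthogonality forward in time. We maintain a random vector
\(u\), built from the past, which has a good chance of being nearly orthogonal
to \(\phi(X_r)\). Initially \(u=\phi(X_0)\). Its potential at time \(t\) is
\[
\Phi=\E\ip{u}{\phi(X_t)}.
\]
If we can reach time \(r\) with \(\Phi\) still close to \(1\) and
\(\E|u|^2\le1\), then \(u\) is close to \(\phi(X_r)\), which is a contradiction.

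To advance by a time \(s\), we reveal a noisy copy \(Y\) of \(u\). Given \(Y\),
the probability flux of the chain splits into a symmetric part and a net
current. The net current is small because \(Y\) carries little information, so
essentially only the symmetric part can lower the potential. We multiply the
symmetric part by a parameter \(z\). This does not change the law of
\((Y,X_s)\), but it does change the conditional mean \(A(z)\) of \(u\) given
\((Y,X_s)\). We would like to take \(z=0\). Our new vector is the linear
extrapolation
\[
u'=A(1)-A'(1).
\]
The function \(A\) is bounded and analytic in the right half-plane. This shows
that the step does not increase the norm, and that \(O(r^2)\) steps are enough to
reach time \(r\) with little loss of potential.

The crucial point, Lemma~\ref{lem:orthogonal}, is that \(u'\) remains nearly
orthogonal to \(\phi(X_r)\). For \(z\) near \(1\), the modified process is close
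in relative entropy to the original chain run at speed \(z\). If the final time
is slightly randomized, then this change of speed hardly affects the law of the
overlap. Hence \(A(1)\) and \(A(1+\delta)\) are both nearly orthogonal to
\(\phi(X_r)\), with an error small enough to survive division by \(\delta\).
Each step costs one exponential in precision, and this is the source of the
iterated logarithm.

\subsection{Organization}
Section~\ref{sec:statistic} defines \(\phi\) and collects its properties.
Section~\ref{sec:tv} contains the proof of Theorem~\ref{thm:main}, and
Section~\ref{sec:entropy} contains the proof of Theorem~\ref{thm:entropy}.

\subsection{Notation}
Logarithms have base \(e\). We write \(|\cdot|\) and \(\ip{\cdot}{\cdot}\) for
the Euclidean norm and inner product, and \(\|u\|:=(\E|u|^2)^{1/2}\) for a random
vector \(u\). We use the entropy inequality
\begin{equation}\label{eq:entropy-inequality}
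\E_\mu g\le H(\mu\mid\nu)+\log\E_\nu e^g
\end{equation}
for probability measures \(\mu,\nu\) and functions \(g\) which are bounded below.

\section{The spin statistic}\label{sec:statistic}

Fix a Glauber dynamics and put \(T:=\tmix/n\), so that \(T\ge1/4\). Let
\((X_t)_{t\ge0}\) be the stationary continuous-time chain with generator
\(L:=n(P-\mathrm{Id})\) and jump rates \(c(x,x'):=nP(x,x')\) for \(x\ne x'\).
These rates satisfy \(\pi(x)c(x,x')=\pi(x')c(x',x)\). From any state, the jumps
which change a given site have total rate at most \(1\). Sums over \(x,x'\)
run over ordered pairs of distinct states with \(c(x,x')>0\). For a scalar or
vector function \(g\) on \(\Omega\), let
\[
\cE(g):=\frac12\sum_{x,x'}\pi(x)c(x,x')|g(x')-g(x)|^2=-\E_\pi\ip{g}{Lg}.
\]

The spectral gap \(\gamma\) of \(P\) satisfies \(\tmix\ge(\gamma^{-1}-1)\log2\)
by \cite[Theorem~12.4]{LPW}. Thus \(\gamma^{-1}\le3\tmix\), and
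\begin{equation}\label{eq:poincare}
\Var_\pi(g)\le3T\,\cE(g)\qquad\text{for every }g:\Omega\to\R.
\end{equation}

For each site \(v\), choose a spin \(o(v)\) of largest stationary probability.
For \(i\ne o(v)\), let \(p_{v,i}:=\pi(x(v)=i)\), and note that
\(p_{v,i}\le1/2\). Let \(p_v:=\sum_{i\ne o(v)}p_{v,i}\). For \(I\subseteq V\), set
\[
M_I:=\sum_{v\in I}p_v,
\qquad
W_I:=\sum_{v\in I}\sum_{i\ne o(v)}p_{v,i}(1-p_{v,i})\ge\frac{M_I}2.
\]
By the triangle inequality, some \(x_*\in\Omega\) differs from \(o\) on a set
\(I_*\) of at least \(D/2\) sites. Coupon collecting shows that fast mixing
forces the spins in \(I_*\) to fluctuate under \(\pi\).

\begin{lemma}\label{lem:coupon}
If \(I\subseteq I_*\) and \(h:=|I|(1-1/n)^{\tmix}\ge16\), then \(M_I\ge h/4\).
\end{lemma}

\begin{proof}
Run the discrete chain from \(x_*\) for \(\tmix\) steps. The number of sites of
\(I\) which are never chosen has mean \(h\). Its variance is at most \(h\),
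because \(1-2/n\le(1-1/n)^2\) makes the corresponding indicators pairwise
nonpositively correlated. By Chebyshev's inequality, with probability at least
\(3/4\) the final state differs from \(o\) at \(h/2\) or more sites of \(I\).
This event therefore has probability at least \(1/2\) under \(\pi\). Since
\(M_I\) is the stationary mean of the number of such sites, \(M_I\ge h/4\).
\end{proof}

When \(W_I>0\), define a vector \(\phi_I(x)\), indexed by the pairs \((v,i)\)
with \(v\in I\) and \(i\ne o(v)\), by
\[
\phi_I(x)_{v,i}:=\frac{\one\{x(v)=i\}-p_{v,i}}{\sqrt{W_I}}.
\]
Then \(\E_\pi\phi_I=0\) and \(\E_\pi|\phi_I|^2=1\). For \(I=V\) we drop the
subscript and write \(M\), \(W\) and \(\phi:\Omega\to\R^d\). Note that \(W>0\),
since \(|\Omega|\ge2\).

\begin{lemma}\label{lem:basic}
Suppose that \(W_I>0\).
\begin{enumerate}
\item We have \(\cE(\phi_I)\le M_I/W_I\le2\).
\item For every \(x\in\Omega\) and every real vector \(a\),
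\[
\sum_{x'}c(x,x')\ip{a}{\phi_I(x')-\phi_I(x)}^2\le\frac{2|a|^2}{W_I}.
\]
\item We have \(\sum_{x,x'}\pi(x)c(x,x')\le4W\).
\item If \(0\le\tilde c(x,x')\le c(x,x')\) for all \(x'\), then
\[
\Bigl|\sum_{x'}\tilde c(x,x')(\phi(x')-\phi(x))\Bigr|^2\le\frac2W\sum_{x'}\tilde c(x,x').
\]
In particular, \(\E_\pi|L\phi|^2\le8\).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By reversibility, the Dirichlet form of \(\one\{x(v)=i\}\) is the stationary
flux out of the set \(\{x(v)=i\}\), which is at most \(p_{v,i}\). Sum over
\((v,i)\).

(2) Put \(a_{v,o(v)}:=0\). A jump at \(v\in I\) changes \(\ip{a}{\phi_I}\) by
\((a_{v,x'(v)}-a_{v,x(v)})/\sqrt{W_I}\), whose square is at most
\(2\sum_ia_{v,i}^2/W_I\). The jumps at \(v\) have total rate at most \(1\), and
we sum over \(v\).

(3) The stationary flux of jumps at \(v\) from states with \(x(v)\ne o(v)\) is at
most \(p_v\). Every other jump at \(v\) is the reversal of one of these. The
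total flux is thus at most \(2M\le4W\).

(4) Take the inner product with a unit vector \(a\), and apply Cauchy--Schwarz
and (2). The last assertion follows by taking \(\tilde c=c\) and using (3).
\end{proof}

The following lemma contains all the consequences of fast mixing which are
needed for Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:fast}
Suppose that \(D\) exceeds a sufficiently large absolute constant and that
\(T\le\frac14\log D\). Then
\begin{enumerate}
\item \(W\ge\sqrt D\),
\item \(\pi(|\phi|^2<1/2)\le1/10\), and
\item \(\P\bigl(|\ip{\phi(X_0)}{\phi(X_t)}|\le W^{-1/4}\bigr)\ge2/3\) for every \(t\ge2T\).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since \(n\ge D\), Lemma~\ref{lem:coupon} applies to \(I_*\) with
\(h\ge D^{3/4-o(1)}\), and \(W\ge M_{I_*}/2\ge h/8\).

(2) One jump changes \(|\phi|^2\) by at most \(2/W\). Lemma~\ref{lem:basic}(3)
gives \(\cE(|\phi|^2)\le8/W\), so \(\Var_\pi(|\phi|^2)\le24T/W=o(1)\) by
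\eqref{eq:poincare}. The mean of \(|\phi|^2\) is \(1\), and Chebyshev's
inequality applies.

(3) By \eqref{eq:poincare} and Lemma~\ref{lem:basic}(2), we have
\(\E_\pi\ip{a}{\phi}^2\le3T|a|^2/W\) for every fixed \(a\). If \(X,X'\) are
independent with law \(\pi\), it follows that
\[
\P\bigl(|\ip{\phi(X)}{\phi(X')}|>W^{-1/4}\bigr)\le3T/\sqrt W=o(1).
\]
By time \(t\ge2T\), the chain has made a Poisson number of steps of \(P\) with
mean at least \(2\tmix\). This number is less than \(\tmix\) with probability at
most \(2/\tmix\le8/n\). Hence the law of \((X_0,X_t)\) is within total variation
distance \(1/4+8/n\) of that of \((X,X')\).
\end{proof}

\section{Total variation lower bound}\label{sec:tv}

A \emph{probe} is a random vector \(u\in\R^d\) with \(\|u\|\le1\), defined
jointly with a state \(X_0\) of law \(\pi\). We run the chain from \(X_0\) so
that, given \(X_0\), its path is independent of \(u\). Set \(\ell:=10^{-4}\), and
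let \(U\) be uniform on \([0,\ell]\) and independent of everything else. The
potential of the probe, and its overlap at horizon \(r\ge0\), are
\[
\Phi(u):=\E\ip{u}{\phi(X_0)},
\qquad
F(u,r):=\ip{u}{\phi(X_{r+U})}.
\]
The purpose of \(U\) is to ensure that the laws of \(F(u,r)\) and \(F(u,r')\)
are within total variation distance \(|r-r'|/\ell\) of each other.

Theorem~\ref{thm:main} will follow by iterating the next proposition, which
shortens the horizon at a small cost in potential.

\begin{proposition}\label{prop:step}
There are absolute constants \(C,\eps_*>0\) with the following property. Let
\(0<\eps\le\eps_*\), put \(\lambda:=\exp(-\eps^{-13})\), and suppose that
\(\lambda\ge W^{-1/4}\). For every probe \(u\) and all \(r,\eta>0\), there are a
number \(0<s\le\min\{r,1\}\) and a probe \(u'\) such that
\begin{enumerate}
\item \(\|u'\|\le\|u\|\), and if \(s<\min\{r,1\}\), then \(\|u'\|^2\le\|u\|^2-\eta^2\);
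\item \(\Phi(u')\ge\Phi(u)-3\eta s-\eps\);
\item \(\P(|F(u',r-s)|\le\eps)\ge\P(|F(u,r)|\le\lambda)-C\eps\).
\end{enumerate}
\end{proposition}

Fix \(\eps,u,r,\eta\) as in the proposition, with \(\eps_*\) sufficiently small.
We first choose a scale which the overlap rarely occupies. The intervals
\((\eps^{12i+6},\eps^{12i-6}]\), for \(1\le i\le\lceil\eps^{-12}\rceil\), are
disjoint. So for one of these values of \(i\), the number \(\sigma:=\eps^{12i}\)
satisfies
\begin{equation}\label{eq:scale}
\P\bigl(\eps^6\sigma<|F(u,r)|\le\eps^{-6}\sigma\bigr)\le\eps^{12},
\qquad
\lambda\le\sigma\le\eps^{12}.
\end{equation}
Let \(G\) be a standard Gaussian vector in \(\R^d\), independent of everything
else, and put
\[
Y:=u+\sigma G,
\qquad
\mu_t(x):=\P(X_t=x\mid Y).
\]
Then \(\mu_t=\mu_0e^{tL}\) and \(\E\mu_t=\pi\). Since the Gaussian density is
positive, \(\mu_t(x)>0\) for every \(x\). Split the conditional flux \(q_t\) into
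a symmetric part \(m_t\) and a net current \(j_t\):
\[
q_t(x,x'):=\mu_t(x)c(x,x'),
\qquad
m_t(x,x'):=\min\{q_t(x,x'),q_t(x',x)\},
\qquad
j_t:=q_t-m_t.
\]
All three are functions of \(Y\). Reversibility lets us bound the net current
by the information contained in \(Y\).

\begin{lemma}\label{lem:current}
We have
\[
\E\int_0^\infty\sum_{x,x'}\frac{j_t(x,x')^2}{q_t(x,x')}\,dt\le\frac1{2\sigma^2}.
\]
\end{lemma}

\begin{proof}
Fix \(Y\), and let \(f_t:=\mu_t/\pi\). Detailed balance gives
\(f_t(x)/f_t(x')=q_t(x,x')/q_t(x',x)\). Therefore
\[
-\frac d{dt}H(\mu_t\mid\pi)
=\sum_{x,x'}q_t(x,x')\log\frac{f_t(x)}{f_t(x')}
=\sum_{x,x'}j_t(x,x')\log\frac{q_t(x,x')}{q_t(x',x)},
\]
where the terms containing \(m_t\) cancel by symmetry. If \(j_t(x,x')>0\), then
\(q_t(x',x)=q_t(x,x')-j_t(x,x')\), so the last logarithm is at least
\(j_t(x,x')/q_t(x,x')\). The quantity in the lemma is thus at most
\(\E H(\mu_0\mid\pi)\), the mutual information of \(X_0\) and \(Y\). With
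\(\nu:=N(0,\sigma^2\mathrm{Id})\), convexity of relative entropy gives
\[
\E H(\mu_0\mid\pi)
\le\E H\bigl(\mathrm{Law}(Y\mid X_0)\bigm|\nu\bigr)
\le\E H\bigl(N(u,\sigma^2\mathrm{Id})\bigm|\nu\bigr)
=\frac{\|u\|^2}{2\sigma^2}.\qedhere
\]
\end{proof}

Let \(S_t\) and \(R_t\) be the generators with jump rates \(m_t(x,x')/\mu_t(x)\)
and \(j_t(x,x')/\mu_t(x)\), respectively. Thus \(L=S_t+R_t\), and \(\mu_tS_t=0\)
because \(m_t\) is symmetric. For real \(z>0\), let \(\P^z\) be the law under
which \((u,X_0,G,U)\) is distributed as before and, given these variables, the
chain evolves with generator \(zS_t+R_t\). Then \(\P^1=\P\). Since
\(\mu_t(zS_t+R_t)=\mu_tL\),
\begin{equation}\label{eq:marginal}
\P^z(X_t=x\mid Y)=\mu_t(x)\qquad\text{for every }z>0.
\end{equation}

Define \(a_t^z(x):=\E^z[u\mid Y,X_t=x]\). The vector-valued measure
\(\mu_t(x)a_t^z(x)=\E^z[u\one\{X_t=x\}\mid Y]\) solves the forward equation for
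\(zS_t+R_t\), and so does \(\mu_t\). The product rule now gives
\begin{equation}\label{eq:ode}
\mu_t(x)\,\frac d{dt}a_t^z(x)
=\sum_{x'}\bigl(zm_t(x',x)+j_t(x',x)\bigr)\bigl(a_t^z(x')-a_t^z(x)\bigr).
\end{equation}
The initial value \(a_0(x)=\E[u\mid Y,X_0=x]\) does not depend on \(z\). For
fixed \(Y\), this is a linear system with continuous coefficients, and it
extends \(a_t^z(x)\) to an entire function of \(z\in\mathbb C\). Put
\[
A_t(z):=a_t^z(X_t),
\qquad
A_t:=A_t(1),
\qquad
B_t:=\frac{\partial A_t(z)}{\partial z}\Big|_{z=1}.
\]
These are functions of \((Y,X_t)\), and \(A_t,B_t\) are real. Their norms are
always computed under \(\P\).

\begin{lemma}\label{lem:analytic}
For \(t\ge0\) and \(0<\delta\le1/2\),
\[
\|A_t\|\le\|u\|,
\qquad
\|A_t-B_t\|^2+\|B_t\|^2\le\|u\|^2,
\qquad
\|A_t(1+\delta)-A_t-\delta B_t\|\le2\delta^2.
\]
Moreover, \(t\mapsto\|B_t\|\) is continuous and vanishes at \(t=0\).
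\end{lemma}

\begin{proof}
Fix \(Y\). Using \eqref{eq:ode}, the symmetry of \(m_t\), and the identity
\(\frac d{dt}\mu_t(x)=\sum_{x'}(j_t(x',x)-j_t(x,x'))\), we find that
\[
\frac d{dt}\sum_x\mu_t(x)|a_t^z(x)|^2
=-\sum_{x,x'}\bigl((\re z)\,m_t(x',x)+j_t(x',x)\bigr)\,|a_t^z(x')-a_t^z(x)|^2.
\]
Together with Jensen's inequality at time zero, this gives
\begin{equation}\label{eq:halfplane}
\E\bigl[|A_t(z)|^2\bigm|Y\bigr]\le\E\bigl[|u|^2\bigm|Y\bigr]
\qquad\text{whenever }\re z\ge0.
\end{equation}
The first inequality follows. By Parseval's identity on the circle \(|z-1|=1\),
each Taylor coefficient of \(A_t(z)\) at \(z=1\) also satisfies the bound
\eqref{eq:halfplane}, and so has norm at most \(1\). The third inequality follows
because \(\sum_{k\ge2}\delta^k\le2\delta^2\). The same bound dominates
\(\E[|B_t|^2\mid Y]\), which is continuous in \(t\) and zero at \(t=0\).
Dominated convergence gives the last assertion.

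For the second inequality, consider the function
\[
g(w):=(1+w)\,A_t\Bigl(\frac{1-w}{1+w}\Bigr)=A_t+(A_t-2B_t)w+\cdots,
\qquad|w|<1.
\]
By \eqref{eq:halfplane}, \(\|g(w)\|\le|1+w|\,\|u\|\). Square this, average over
the circle \(|w|=\rho\), and let \(\rho\uparrow1\). Parseval's identity yields
\[
\|A_t\|^2+\|A_t-2B_t\|^2\le2\|u\|^2.
\]
The left side equals \(2\|A_t-B_t\|^2+2\|B_t\|^2\).
\end{proof}

We can now define the new probe. Let \(s\) be the deterministic time
\[
s:=\min\bigl\{r,\ 1,\ \inf\{t\ge0:\|B_t\|=\eta\}\bigr\}>0,
\]
and let \(u':=A_s-B_s\), paired with the state \(X_s\). Part (1) of
Proposition~\ref{prop:step} is immediate from Lemma~\ref{lem:analytic}. The next
two lemmas prove parts (2) and (3).

\begin{lemma}\label{lem:potential}
We have \(\Phi(u')\ge\Phi(u)-3\eta s-\eps\).
\end{lemma}

\begin{proof}
For fixed \(Y\) and real \(z>0\), the forward equation gives
\[
\sum_x\mu_s(x)\ip{a_s^z(x)}{\phi(x)}-\sum_x\mu_0(x)\ip{a_0(x)}{\phi(x)}
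=\int_0^s\sum_x\mu_t(x)\ip{a_t^z(x)}{(zS_t+R_t)\phi(x)}\,dt.
\]
Subtract from this identity its derivative in \(z\), and set \(z=1\). The terms
\(\ip{a_t^1}{S_t\phi}\) cancel. Averaging over \(Y\), we obtain
\[
\Phi(u')-\Phi(u)
=\int_0^s\Bigl(\E\ip{A_t}{R_t\phi(X_t)}-\E\ip{B_t}{L\phi(X_t)}\Bigr)dt.
\]
On \([0,s]\) we have \(\|A_t\|\le1\) and \(\|B_t\|\le\eta\), while
\(\|L\phi(X_t)\|\le3\) by Lemma~\ref{lem:basic}(4). It therefore suffices to
show that \(\int_0^s\|R_t\phi(X_t)\|\,dt\le\eps\). Since \(s\le1\),
Lemma~\ref{lem:basic}(4) and Cauchy--Schwarz give
\[
\Bigl(\int_0^s\|R_t\phi(X_t)\|\,dt\Bigr)^2
\le\frac2W\,\E\int_0^s\sum_{x,x'}j_t\,dt
\le\frac2W\Bigl(\E\int_0^s\sum_{x,x'}q_t\,dt\Bigr)^{1/2}
\Bigl(\E\int_0^s\sum_{x,x'}\frac{j_t^2}{q_t}\,dt\Bigr)^{1/2}.
\]
The first expectation on the right is at most \(4W\), by \(\E\mu_t=\pi\) and
Lemma~\ref{lem:basic}(3). By Lemma~\ref{lem:current}, the whole expression is
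at most \(3/(\sigma\sqrt W)\). As \(\sigma\ge\lambda\) and
\(\sqrt W\ge\lambda^{-2}\), this is at most \(3\lambda\le\eps^2\).
\end{proof}

\begin{lemma}\label{lem:orthogonal}
For an absolute constant \(C\),
\[
\P(|F(u',r-s)|\le\eps)\ge\P(|F(u,r)|\le\lambda)-C\eps.
\]
\end{lemma}

\begin{proof}
Put \(\delta:=\eps^3\sigma\), and let \(z\in\{1,1+\delta\}\). In this proof,
\(\P^z\) uses the generator \(zS_t+R_t\) only on \([0,s]\), and uses \(L\)
afterwards. Define \(\widetilde\P^z\) in the same way, with the generator \(zL\)
on \([0,s]\). Set
\[
b:=\phi(X_{r+U}),
\qquad
F:=\ip ub,
\qquad
\Gamma:=\bigl\{|b|\le1/\eps,\ |\ip Yb|\le2\sigma/\eps\bigr\}.
\]
Under \(\P=\P^1=\widetilde\P^1\), we have \(F=F(u,r)\), and \(\ip{u'}b\) has the
law of \(F(u',r-s)\) by the Markov property. Under \(\widetilde\P^z\), the
variable \(F\) has the law of \(F(u,r+(z-1)s)\), the vector \(G\) is independent
of \((u,b)\), and
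\begin{equation}\label{eq:gaussian}
\ip Yb=F+\sigma\ip Gb,
\qquad
\widetilde\E^z\ip Gb^2=\widetilde\E^z|b|^2=1.
\end{equation}
Since \(\lambda\le\sigma\), Chebyshev's inequality gives
\begin{equation}\label{eq:gamma}
\P(\Gamma)\ge\P(|F|\le\lambda)-2\eps^2.
\end{equation}
We will show that \(\ip{u'}b\) is small on most of \(\Gamma\).

\medskip
\noindent\emph{Step 1: comparison of the two laws.}
Consider two jump processes on a finite set with the same initial law, and with
continuous rates \(\alpha_t\) and \(\beta_t\) which are positive on the same
fixed set of pairs. The likelihood ratio formula shows that the relative entropy
of the first with respect to the second, on \([0,s]\), is
\[
\E\int_0^s\sum_{x'}\Bigl(\alpha_t\log\frac{\alpha_t}{\beta_t}-\alpha_t+\beta_t\Bigr)(X_t,x')\,dt,
\]
where the expectation is under the first process. The summand is at most
\((\alpha_t-\beta_t)^2/\beta_t\). We apply this conditionally on \((u,X_0,G,U)\),
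with
\[
\alpha_t(x,x')=\frac{zm_t(x,x')+j_t(x,x')}{\mu_t(x)},
\qquad
\beta_t(x,x')=\frac{zq_t(x,x')}{\mu_t(x)}.
\]
Their difference is \((1-z)j_t(x,x')/\mu_t(x)\). By \eqref{eq:marginal} and
Lemma~\ref{lem:current},
\begin{equation}\label{eq:path-entropy}
H(\P^z\mid\widetilde\P^z)
\le\delta^2\,\E\int_0^s\sum_{x,x'}\frac{j_t^2}{q_t}\,dt
\le\frac{\delta^2}{2\sigma^2}\le\eps^6.
\end{equation}

\medskip
\noindent\emph{Step 2: the overlap on \(\Gamma\).}
Let \(\xi:=(\eps/\sigma)|F|\one_\Gamma\). By \eqref{eq:gaussian},
\[
0\le\xi\le2+\eps|\ip Gb|\,\one\{|b|\le1/\eps\}.
\]
Under \(\widetilde\P^z\) and given \(b\), the last term is the absolute value of
a centered Gaussian of variance at most \(1\). Hence
\(\widetilde\E^ze^{2\xi}\le2e^6\).

To bound \(\widetilde\E^z\min\{\xi,1\}^2\), we distinguish three ranges of \(|F|\).
\begin{itemize}
\item If \(|F|\le\eps^6\sigma\), then \(\xi^2\le\eps^{14}\).
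\item The event \(\eps^6\sigma<|F|\le\eps^{-6}\sigma\) has
\(\widetilde\P^z\)-probability at most \(\eps^{12}+\delta/\ell\le2\eps^{12}\).
This follows from \eqref{eq:scale}, because the horizon has moved by at most
\(\delta\).
\item If \(|F|>\eps^{-6}\sigma\) and \(\Gamma\) occurs, then
\(|\ip Gb|\ge\eps^{-6}/2\). By \eqref{eq:gaussian}, this has
\(\widetilde\P^z\)-probability at most \(4\eps^{12}\).
\end{itemize}
Thus \(\widetilde\E^z\min\{\xi,1\}^2\le7\eps^{12}\). Since
\(e^\xi-1\le\min\{\xi,1\}e^\xi\), Cauchy--Schwarz gives
\(\log\widetilde\E^ze^\xi\le\sqrt{14}\,e^3\eps^6\). We conclude from
\eqref{eq:entropy-inequality} and \eqref{eq:path-entropy} that
\(\E^z\xi\le C_1\eps^6\), where \(C_1:=1+\sqrt{14}\,e^3\). That is,
\begin{equation}\label{eq:small-on-gamma}
\E^z\bigl[|F|\one_\Gamma\bigr]\le C_1\eps^5\sigma=C_1\eps^2\delta.
\end{equation}

\medskip
\noindent\emph{Step 3: the derivative.}
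By \eqref{eq:marginal}, the triple \((Y,X_s,b)\) has the same law under \(\P^z\)
as under \(\P\), and it determines \(\Gamma\). Given \((Y,X_s)\), the vectors
\(u\) and \(b\) are independent under \(\P^z\). Hence
\[
\E^z[F\mid Y,X_s,b]=\ip{A_s(z)}b.
\]
Jensen's inequality and \eqref{eq:small-on-gamma} now give
\[
\E\bigl[|\ip{A_s(z)}b|\one_\Gamma\bigr]\le C_1\eps^2\delta
\qquad\text{for }z\in\{1,1+\delta\},
\]
where both expectations are under the same law \(\P\). Taking the difference
quotient, and using the Taylor estimate of Lemma~\ref{lem:analytic} together
with \(\|b\|=1\), we get
\[
\E\bigl[|\ip{B_s}b|\one_\Gamma\bigr]\le2C_1\eps^2+2\delta.
\]
It follows that \(\E[|\ip{u'}b|\one_\Gamma]\le(3C_1+2)\eps^2\). Markov's
inequality and \eqref{eq:gamma} prove the lemma with \(C=3C_1+4\).
\end{proof}

This completes the proof of Proposition~\ref{prop:step}. We now apply it
repeatedly, until the horizon reaches zero.

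\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:trivial}, we may assume that \(D\) is large. We may also assume
that \(T\le\frac14\log D\), so that Lemma~\ref{lem:fast} applies. Set
\[
\theta:=\min\Bigl\{\eps_*,\ \ell,\ \frac1{12C}\Bigr\},
\qquad
\eta:=\frac\ell T,
\qquad
N:=\lceil\eta^{-2}+2T\rceil+1.
\]
Define \(\eps_N:=\theta\) and \(\eps_{k-1}:=\exp(-\eps_k^{-13})\) for
\(k=N,\dots,1\). Then \(\eps_{k-1}\le\eps_k/2\), so \(\sum_k\eps_k\le2\theta\).
We claim that
\begin{equation}\label{eq:claim}
\eps_0<W^{-1/4}.
\end{equation}

Suppose not. Start with \(u_0:=\phi(X_0)\) and \(r_0:=2T\). Then
\(\|u_0\|=\Phi(u_0)=1\), and \(\P(|F(u_0,r_0)|\le\eps_0)\ge2/3\) by
Lemma~\ref{lem:fast}(3). As long as \(k\le N\) and \(r_{k-1}>0\), apply
Proposition~\ref{prop:step} to \(u_{k-1}\) and \(r_{k-1}\), with \(\eps=\eps_k\)
and hence \(\lambda=\eps_{k-1}\). This produces a probe \(u_k\) and a time
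\(s_k\), and we put \(r_k:=r_{k-1}-s_k\).

A step with \(r_k>0\) either has \(s_k=1\) or lowers the squared norm of the
probe by at least \(\eta^2\). There are at most \(2T+\eta^{-2}<N\) such steps.
So \(r_K=0\) for some \(K\le N\), and \(s_1+\dots+s_K=2T\). Summing the losses
in the proposition gives
\begin{equation}\label{eq:end}
\Phi(u_K)\ge1-6\eta T-2\theta\ge1-8\ell,
\qquad
\P(|F(u_K,0)|\le\theta)\ge\frac23-2C\theta\ge\frac12.
\end{equation}
Let \(X_0\) now denote the state paired with \(u_K\), and let \(b:=\phi(X_U)\).
The first inequality in \eqref{eq:end} gives \(\|u_K-\phi(X_0)\|^2\le16\ell\).
By the spectral theorem and Lemma~\ref{lem:basic}(1),
\[
\E|\phi(X_t)-\phi(X_0)|^2=2\,\E_\pi\ip{\phi}{(\mathrm{Id}-e^{tL})\phi}\le2t\,\cE(\phi)\le4t.
\]
Hence \(\|u_K-b\|\le6\sqrt\ell=0.06\), and therefore
\(\E\bigl|F(u_K,0)-|b|^2\bigr|\le0.06\). By Lemma~\ref{lem:fast}(2) and Markov's
inequality,
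\[
\P(|F(u_K,0)|\le1/4)\le\P(|b|^2<1/2)+4\cdot0.06\le0.34.
\]
This contradicts \eqref{eq:end} and proves \eqref{eq:claim}.

Finally, put \(y_k:=\eps_k^{-14}\). Since \(\eps_k\le1/14\), we have
\(\log y_{k-1}=14\eps_k^{-13}\le y_k\). By Lemma~\ref{lem:fast}(1) and
\eqref{eq:claim}, \(D\le W^2<\eps_0^{-8}\le y_0\). Consequently
\[
\log^*D\le N+\log^*(\theta^{-14})=O(T^2),
\]
where the implied constant is absolute because \(T\ge1/4\). Since \(\tmix=nT\),
the theorem follows.
\end{proof}

\section{Relative entropy bounds}\label{sec:entropy}

This section is independent of Section~\ref{sec:tv}. We begin with an
exponential moment estimate, proved by the iteration of Aida and Stroock
\cite{AS}.

\begin{lemma}\label{lem:exponential}
If \(W_I>0\) and \(|a|^2\le W_I/(6T)\), then \(\E_\pi e^{\ip a{\phi_I}}\le2\).
\end{lemma}

\begin{proof}
Let \(g_k:=2^{-k}\ip a{\phi_I}\) for \(k\ge0\). By reversibility and
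Lemma~\ref{lem:basic}(2),
\[
\cE(e^{g_k/2})
\le\frac14\sum_{x,x':\,g_k(x)>g_k(x')}\pi(x)c(x,x')e^{g_k(x)}\bigl(g_k(x)-g_k(x')\bigr)^2
\le\frac{4^{-k-1}}{3T}\,\E_\pi e^{g_k}.
\]
Then \eqref{eq:poincare} gives
\((1-4^{-k-1})\E_\pi e^{g_k}\le(\E_\pi e^{g_{k+1}})^2\). Since
\(\E_\pi g_0=0\), we have \(2^k\log\E_\pi e^{g_k}\to0\). Hence
\[
\log\E_\pi e^{g_0}
\le-\sum_{k\ge0}2^k\log(1-4^{-k-1})
\le\frac43\sum_{k\ge0}2^k4^{-k-1}=\frac23<\log2.\qedhere
\]
\end{proof}

This estimate turns a bound on relative entropy into a bound on the expected
overlap, and hence on \(W_I\).

\begin{lemma}\label{lem:entropy-W}
Let \(n\ge3\), and let \(k\ge\tent\) be even. If \(0<M_I\le\rho W_I\) with
\(\rho\le2\), then
\[
W_I\le6T\,(1-\rho/n)^{-2k}.
\]
\end{lemma}

\begin{proof}
Put \(\kappa:=(W_I/(6T))^{1/2}\). Relative entropy with respect to \(\pi\) does
not increase under \(P\), so \(H(P^k(x,\cdot)\mid\pi)\le1/8\) for all \(x\). By
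\eqref{eq:entropy-inequality} and Lemma~\ref{lem:exponential}, every \(a\) with
\(|a|=\kappa\) satisfies
\[
\ip a{P^k\phi_I(x)}\le\frac18+\log2\le1.
\]
Thus \(|P^k\phi_I(x)|\le1/\kappa\) for every \(x\), and
\(\E_\pi\ip{\phi_I}{P^k\phi_I}\le1/\kappa\). On the other hand, the spectral
measure of \(\phi_I\) is a probability measure and \(k\) is even. Jensen's
inequality and Lemma~\ref{lem:basic}(1) give
\[
\E_\pi\ip{\phi_I}{P^k\phi_I}
\ge\bigl(\E_\pi\ip{\phi_I}{P\phi_I}\bigr)^k
=\Bigl(1-\frac{\cE(\phi_I)}n\Bigr)^k
\ge\Bigl(1-\frac\rho n\Bigr)^k.
\]
Comparing the two bounds proves the lemma.
\end{proof}

To get the constant \(1/4\), we use this lemma twice. The first application
shows that most sites are strongly biased. On those sites a smaller value of
\(\rho\) is available, and the second application contradicts coupon collecting.

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
The error terms below tend to zero as \(D\to\infty\), uniformly in \(n\ge D\).
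Suppose that \(\tent<(\frac14-\eps)n\log D\). Then \(T\le\frac14\log D\).
Lemma~\ref{lem:entropy-W}, with \(k\in\{\tent,\tent+1\}\), gives
\begin{equation}\label{eq:W-upper}
W_I\le D^{\rho(1/2-2\eps)+o(1)}
\qquad\text{whenever }0<M_I\le\rho W_I\text{ and }\rho\le2.
\end{equation}
Taking \(I=V\) and \(\rho=2\), we obtain \(M\le2W=o(D)\). At most \(3M\) sites
have \(p_v>1/3\). So, for large \(D\), the set
\[
I:=\{v\in I_*:p_v\le1/3\}
\]
has at least \(D/4\) elements. Lemma~\ref{lem:coupon} gives
\(M_I\ge D^{3/4-o(1)}\). However, \(M_I\le\frac32W_I\) by the choice of \(I\), so
\eqref{eq:W-upper} with \(\rho=3/2\) gives \(M_I\le D^{3/4-3\eps+o(1)}\). This
contradiction proves the lower bound.

For the upper bound, let \(\pi\) be uniform on
\(\Omega=\{0,1\}^D\times\{0\}^{n-D}\). When one of the first \(D\) sites is
chosen, flip it with probability \(1-\eps\); otherwise do nothing. The
characters of \(\{0,1\}^D\) are eigenfunctions, with eigenvalues
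\(\beta_i=1-2(1-\eps)i/n\) of multiplicity \(\binom Di\). We have
\[
|\beta_i|\le e^{-2(1-\eps)i/n}\quad\text{if }\beta_i\ge0,
\qquad
|\beta_i|\le e^{-2\eps-2(1-\eps)(D-i)/n}\quad\text{if }\beta_i<0.
\]
Let \(k:=\lfloor(\frac14+\eps)n\log D\rfloor\) and \(y:=e^{-4(1-\eps)k/n}\).
Relative entropy is at most the \(\chi^2\)-divergence, so for every \(x\),
\[
H(P^k(x,\cdot)\mid\pi)
\le\sum_{i=1}^D\binom Di\beta_i^{2k}
\le(1+y)^D-1+e^{-4\eps k}(1+y)^D.
\]
Since \((1-\eps)(1+4\eps)>1\), we have \(Dy\to0\). The right side therefore
tends to zero, and \(\tent\le k\) for large \(D\).
\end{proof}

\end{document}
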